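# Capacity density self-improves without geodesics: the sharp gain and non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canto and Vähäkangas proved that the Hajłasz $(\beta,p)$-capacity density condition is self-improving in complete geodesic doubling spaces. They asked whether "geodesic" can be replaced by "connected". We prove self-improvement in every doubling metric measure space, with neither connectedness nor completeness. If the density constant is $c_0$, then $\beta p$ can be lowered by $c\,c_0^{1/(p-1)}$, and this order is optimal. We also determine exactly which Triebel–Lizorkin and Besov density conditions self-improve, prove a version for non-doubling measures, and remove the parameter restrictions for Gagliardo-type capacities.

## 1. Introduction

### 1.1. Definitions

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel measure that is positive and finite on open balls. We call $\mu$ *doubling* if $\mu(2B)\le c_\mu\mu(B)$ for all balls $B$. The set $E\subset X$ has at least two points. We write
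$$r_E=\tfrac18\operatorname{diam}E\in(0,\infty],\qquad E(x,r)=E\cap\overline{B(x,r)},\qquad F_\rho=\{y:d(y,F)<\rho\}.$$

Following [KYZ], a *$\beta$-gradient* of $u:X\to\mathbb R$ is a sequence $g=(g_k)_{k\in\mathbb Z}$ of nonnegative measurable functions such that, for $y,z$ outside a null set,
$$|u(y)-u(z)|\le d(y,z)^\beta\big(g_k(y)+g_k(z)\big)\quad\text{whenever }2^{-k-1}\le d(y,z)<2^{-k}.$$
An *energy* $\mathcal A$ is one of the Triebel–Lizorkin or Besov quasinorms
$$\|g\|_{\mathsf F^\beta_{p,q}}=\big\|\,\|(g_k)\|_{\ell^q}\big\|_{L^p},\qquad \|g\|_{\mathsf B^\beta_{p,q}}=\big\|(\|g_k\|_{L^p})\big\|_{\ell^q},$$
where $0<\beta<1$, $0<p<\infty$ and $0<q\le\infty$. We also allow $\mathsf F^1_{p,\infty}$. A second energy $\mathcal A'$ has parameters $\beta',p',q'$. Put
$$\tau=\begin{cases}p,&\mathcal A=\mathsf F^\beta_{p,q},\\ q,&\mathcal A=\mathsf B^\beta_{p,q},\end{cases}\qquad\text{and, if }\tau>1,\qquad \theta=\frac1{p-p/\tau}.$$

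Let $\operatorname{cap}_{\mathcal A}(F,\Omega)=\inf\|g\|_{\mathcal A}^p$. The infimum is over all $\beta$-gradients of $\beta$-Hölder functions $u$ with $u\ge1$ on $F$ and $u=0$ outside $\Omega$. For $0<\lambda\le1$, we say that $E$ satisfies $\mathrm{CD}(\mathcal A,\lambda)$ with constant $c_0\in(0,1]$ if
$$\operatorname{cap}_{\mathcal A}\big(E(x,r),B(x,2r)\big)\ge c_0\,r^{-\beta p}\mu(B(x,\lambda r))\qquad(x\in E,\ 0<r<r_E).$$
We write $\mathrm{CD}(\mathcal A)=\mathrm{CD}(\mathcal A,1)$. For doubling measures, the choice of $\lambda$ affects only the constant.

For $\mathcal A=\mathsf F^\beta_{p,\infty}$, each $g_k$ may be replaced by the Hajłasz gradient $\sup_kg_k$. Thus $\mathrm{CD}(\mathsf F^\beta_{p,\infty})$ is exactly the Hajłasz $(\beta,p)$-capacity density condition of [CV], and in this case $\theta=1/(p-1)$.

The upper Assouad codimension $\overline{\operatorname{codim}}_AE$ is the infimum of the $b\ge0$ for which there is $c>0$ with
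$$\mu(E_\rho\cap B(x,R))\ge c(\rho/R)^b\mu(B(x,R))\qquad(x\in E,\ 0<\rho<R<\operatorname{diam}E).\tag{1.1}$$
We call $X$ *uniformly perfect along $E$* if there is $K>1$ such that $B(x,K\rho)\ne B(x,\rho)$ for all $x\in E$ and $0<\rho<2r_E$. This is automatic if $X$ is connected.

### 1.2. Previous results

Lewis [Lew] proved self-improvement of Riesz capacity density in $\mathbb R^n$. For upper gradients on doubling spaces with a Poincaré inequality, see [BMS, LTV].

For Hajłasz capacities, the best result I know is [CV, Theorems 9.5 and 9.6]. It assumes that $X$ is complete and geodesic, $\mu$ is doubling, $E$ is closed and $p>1$. The density condition is then equivalent to $\overline{\operatorname{codim}}_AE<\beta p$, and hence self-improves. Following the constants through that proof gives a gain of order $c_0^{p/(p-1)}$. The introduction of [CV] asks whether the theorem extends to complete connected spaces.

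The result was transferred to Riesz capacities in [CILV], to Triebel–Lizorkin capacities with $p,q>1$ in [LMV], and to Gagliardo-type capacities in [IMV]. These extensions rest on [CV] and assume that $X$ is complete and geodesic. The main theorem of [IMV] also requires
$$Q(1/p-1/q)<\beta<\sigma/p,\tag{1.2}$$
where $Q$ and $\sigma$ are doubling and reverse doubling exponents. Its authors leave open whether these restrictions can be relaxed.

Eriksson-Bique and Kline [EK] proved self-improvement of integral fractional Hardy inequalities on bounded domains in complete doubling spaces. Those inequalities can hold without capacity density.

### 1.3. New results

**Theorem A.** *Let $\mu$ be doubling and let $\mathcal A$ be an energy with $\tau>1$.*

1. *$E$ satisfies $\mathrm{CD}(\mathcal A)$ if and only if $\overline{\operatorname{codim}}_AE<\beta p$ and $X$ is uniformly perfect along $E$.*
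2. *There is $c=c(\mathcal A,c_\mu)>0$ with the following property. If $E$ satisfies $\mathrm{CD}(\mathcal A)$ with constant $c_0$, and $\varepsilon=c\,c_0^{\theta}$, then $\overline{\operatorname{codim}}_AE\le\beta p-\varepsilon$. Moreover, $E$ satisfies $\mathrm{CD}(\mathcal A')$ for every energy $\mathcal A'$ with $\beta'p'>\beta p-\varepsilon$.*

Taking Hajłasz energies for $\mathcal A$ and $\mathcal A'$ answers the question of [CV].

We call $E$ *geometrically doubling*, with constant $D$, if every ball of the metric space $E$ is covered by $D$ balls of half the radius. Every subset of $\mathbb R^n$ has this property.

**Theorem B.** *Let $E$ be geometrically doubling, with no doubling assumption on $\mu$. Suppose that $\tau>1$ and that $E$ satisfies $\mathrm{CD}(\mathcal A,\lambda)$ with constant $c_0$. Then $E$ satisfies $\mathrm{CD}(\mathcal A',\lambda')$ whenever $0<\lambda'<\lambda$ and $\beta'p'>\beta p-c\,c_0^\theta$. Here $c=c(\mathcal A,D,\lambda)>0$.*

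For a ball $B$ and $\Lambda>2$, put
$$Gu(z)=\Big(\int_{\Lambda B}\frac{|u(z)-u(y)|^q}{d(z,y)^{\beta q}\,\mu(B(z,d(z,y)))}\,d\mu(y)\Big)^{1/q}.$$
Let $\operatorname{cap}_{\beta,p,q}(F,2B,\Lambda B)=\inf\int_{\Lambda B}(Gu)^p\,d\mu$, where $u$ is continuous, $u\ge1$ on $F$ and $u=0$ outside $2B$. The *fractional $(\beta,p,q)$-capacity density condition* asks that, for some $c_0>0$ and $\Lambda>2$,
$$\operatorname{cap}_{\beta,p,q}(E(x,r),2B,\Lambda B)\ge c_0r^{-\beta p}\mu(B)\qquad(B=B(x,r),\ x\in E,\ 0<r<r_E).$$
In connected doubling spaces this is the condition of [IMV], by the estimates for balls in [IMV, Section 3].

**Theorem C.** *Let $X$ be complete and connected, $\mu$ doubling and $E$ closed. For all $0<\beta<1$, $1<p<\infty$ and $1\le q<\infty$, the fractional $(\beta,p,q)$-capacity density condition is equivalent to $\overline{\operatorname{codim}}_AE<\beta p$.*

So this condition self-improves and is independent of $q$, without geodesics and without (1.2).

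Finally, Theorems A and B are sharp.

**Theorem D.**

1. *The exponent $\theta$ is optimal for every $\mathcal A$ with $\tau>1$. For each $0<\varepsilon\le\beta p/2$ there is a measure on $[0,1]$ with $c_\mu\le C(\mathcal A)$ for which $E=\{0,1\}$ satisfies $\mathrm{CD}(\mathcal A)$ with constant $c(\mathcal A)\varepsilon^{1/\theta}$, but satisfies no $\mathrm{CD}(\mathcal A')$ with $\beta'p'<\beta p-\varepsilon$.*
2. *If $\tau\le1$, there is a doubling measure on $[0,1]$ for which $\{0,1\}$ satisfies $\mathrm{CD}(\mathcal A)$ but no $\mathrm{CD}(\mathcal A')$ with $\beta'p'<\beta p$.*
3. *For some Radon measure on $\mathbb R$, a closed set satisfies $\mathrm{CD}(\mathsf F^1_{2,\infty})$ but no $\mathrm{CD}(\mathcal A')$ with $\beta'p'<2$. Thus doubling cannot be dropped from Theorem A, and $\lambda'=\lambda$ cannot be allowed in Theorem B.*
4. *In some compact space, a closed set satisfies $\mathrm{CD}(\mathsf F^1_{2,\infty},1/8)$ but no $\mathrm{CD}(\mathcal A',\lambda')$ with $\beta'p'<2$. Thus geometric doubling cannot be dropped from Theorem B.*

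### 1.4. Method

We test the capacity with the average of cutoffs at $N$ consecutive scales. At one of these scales, the neighbourhood of $E$ must exceed its critical size by a factor of order $c_0N^{1/\theta}$. The good scale depends on the ball, but the gain can still be iterated. This replaces the maximal function and Hardy inequality arguments of [CV].

Averaging over scales is the classical logarithmic cutoff. A related average of truncations is central to Keith–Zhong [KZ] and to [CV]. The mass distribution in Section 4 is modelled on [Leh, Lemma 5.1], and chaining arguments of the kind used there appear in [HK]. The proofs are self-contained except for the known half of Theorem C.

Constants $c,C$ never depend on the points, radii or functions under consideration.

## 2. Three lemmas

Let $\omega(s)=\min\{s^{1-\beta},s^{-\beta}\}$. If $v:X\to[0,1]$ is $t^{-1}$-Lipschitz and $2^{-k-1}\le d(y,z)<2^{-k}$, then
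$$|v(y)-v(z)|\le\min\{2^{-k}/t,1\}\le 2\,d(y,z)^\beta\,t^{-\beta}\omega(2^{-k}/t).\tag{2.1}$$
For every energy, $\|(\omega(2^{-k}/t))_k\|_{\ell^q}\le C$ uniformly in $t$. Note also that bounded Lipschitz functions are $\beta$-Hölder.

**Lemma 1.** *Let $\emptyset\ne F\subset\overline{B(x,r)}$, $0<t\le2r$ and $t_j=2^{-j}t$. For every energy $\mathcal A$ and every integer $N\ge1$,*
$$\operatorname{cap}_{\mathcal A}(F,B(x,2r))\le C(\mathcal A)\,N^{p/\tau-p}\max_{1\le j\le N}t_j^{-\beta p}\mu(F_{t_j}).\tag{2.2}$$
*In particular, taking $N=1$,*
$$\operatorname{cap}_{\mathcal A}(F,B(x,2r))\le C\rho^{-\beta p}\mu(F_\rho)\qquad(0<\rho\le r).\tag{2.3}$$

*Proof.* Let $S$ be the maximum in (2.2), and put
$$u_j=\big(1-d(\cdot,F)/t_j\big)_+,\qquad f_j=t_j^{-\beta}\mathbf 1_{F_{t_j}},\qquad \omega_{jk}=\omega(2^{-k}/t_j).$$
The function $N^{-1}\sum_{j=1}^Nu_j$ is admissible. Since $u_j$ vanishes outside $F_{t_j}$, (2.1) shows that $g_k=2\sum_{j=1}^N\omega_{jk}f_j$ defines a $\beta$-gradient of $\sum_ju_j$. It suffices to prove $\|g\|_{\mathcal A}^p\le CN^{p/\tau}S$.

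Let $s=\min\{1,p,q\}$. The $s$-th powers of the $L^p$ and $\ell^q$ quasinorms are subadditive.

In the Triebel–Lizorkin case,
$$\|(g_k(z))_k\|_{\ell^q}^s\le C\sum_jf_j(z)^s\le C\max_jf_j(z)^s,$$
because the nonzero numbers $f_j(z)$ are distinct terms of a geometric progression with ratio $2^\beta$. Hence $\|g\|^p_{\mathcal A}\le C\sum_j\|f_j\|_p^p\le CNS$.

In the Besov case, $\|g_k\|_p^s\le CS^{s/p}e_k$, where $e_k=\sum_j\omega_{jk}^s$. Since $0<\beta<1$, we have $\sup_ke_k\le C$ and $\sum_ke_k\le CN$. Therefore
$$\|g\|_{\mathcal A}^p\le CS\,\|(e_k)\|_{\ell^{q/s}}^{p/s}\le CSN^{p/q}.\qquad\square$$

For the rest of Section 2 and in Sections 3 and 4, $E$ is geometrically doubling and $\mu$ need not be doubling.

**Lemma 2.** *Let $x\in E$, $0<\rho\le r/2$ and $0<\lambda\le1$. There is a finite nonempty set $Y\subset E(x,r)$ such that the balls $B(y,2\rho)$, $y\in Y$, are disjoint subsets of $B(x,2r)$, and*
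$$\sum_{y\in Y}\mu(B(y,\lambda\rho))\ge L^{-1}\mu\big(E(x,r)_{\lambda\rho/2}\big),\qquad L=L(D,\lambda).$$

*Proof.* Let $Z$ be a maximal $\lambda\rho/2$-separated subset of $E(x,r)$. The balls $B(z,\lambda\rho)$, $z\in Z$, cover $E(x,r)_{\lambda\rho/2}$. By geometric doubling, $Z$ is finite and each $B(z,4\rho)$ contains at most $L$ points of $Z$. Greedy colouring splits $Z$ into at most $L$ classes, each $4\rho$-separated. Let $Y$ be the class with the largest sum. Finally, $B(y,2\rho)\subset B(x,r+2\rho)\subset B(x,2r)$. $\square$

The density condition itself supplies the reverse doubling property that is usually obtained from connectedness.

**Lemma 3.** *If $E$ satisfies $\mathrm{CD}(\mathcal A,\lambda)$, then there are $K>1$ and $\delta>0$ such that*
$$\mu\big(B(x,K\rho)\setminus B(x,\rho)\big)\ge\delta\,\mu(B(x,\rho))\qquad(x\in E,\ 0<\rho<2r_E).\tag{R}$$

*Proof.* First let $\rho=\lambda r$ with $r<r_E$. For $T\ge2$ put
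$$B=B(x,\rho),\qquad A=B(x,Tr)\setminus B,\qquad u=\min\{1,(2-d(x,\cdot)/r)_+\}.$$
Then $u$ is admissible for $(E(x,r),B(x,2r))$. Suppose that $u(y)\ne u(z)$ and neither point lies in $A$. Then one point lies in $B$ and the other lies outside $B(x,Tr)$, so $d(y,z)\ge(T-1)r$. By (2.1),
$$g_k=2r^{-\beta}\omega(2^{-k}/r)\big(\mathbf 1_A+\mathbf 1_{\{2^{-k}>(T-1)r\}}\mathbf 1_B\big)$$
is therefore a $\beta$-gradient of $u$. The density condition gives
$$c_0\mu(B)\le r^{\beta p}\|g\|_{\mathcal A}^p\le C\mu(A)+CT^{-\beta p}\mu(B),\qquad C=C(\mathcal A).$$
Choosing $T$ with $CT^{-\beta p}\le c_0/2$ proves (R) for $\rho<\lambda r_E$.

The range $\lambda r_E\le\rho<2r_E$ occurs only if $E$ is bounded. In that case $E$ is totally bounded, so $\inf_{y\in E}\mu(B(y,r_E))>0$. Choose $y\in E$ with $d(x,y)>3r_E$. Then
$$B(y,r_E)\subset B(x,9\rho/\lambda)\setminus B(x,\rho),$$
while $\mu(B(x,\rho))\le\mu(E_{2r_E})<\infty$. Increasing $K$ and decreasing $\delta$ finishes the proof. $\square$

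## 3. From capacity to thickness

Say that $E$ satisfies $\mathrm T(b,\lambda)$ if there is $c>0$ such that
$$\mu\big(E(x,r)_\rho\big)\ge c(\rho/r)^b\mu(B(x,\lambda r))\qquad(x\in E,\ 0<\rho\le r<r_E).$$
By (2.3), $\mathrm{CD}(\mathcal A,\lambda)$ implies $\mathrm T(\beta p,\lambda)$. We now lower the exponent.

**Proposition 4.** *Let $\tau>1$ and let $E$ satisfy $\mathrm{CD}(\mathcal A,\lambda)$ with constant $c_0$. Then $E$ satisfies $\mathrm T(\beta p-\varepsilon,\lambda')$ for all $0<\lambda'<\lambda$, where $\varepsilon=c(\mathcal A,D,\lambda)\,c_0^\theta\in(0,\beta p)$.*

*Proof.* Write $a=\beta p$ and $h_b(x,r)=r^{-b}\mu(B(x,\lambda r))$.

**Step 1: a gain at one of $N$ scales.** Let $x\in E$ and $0<r<r_E$. Apply (2.2) with $F=E(x,r)$ and $t=\lambda r/2$. By the density condition, some $r'=2^{-j}r$ with $1\le j\le N$ satisfies
$$(\lambda r'/2)^{-a}\mu(F_{\lambda r'/2})\ge C(\mathcal A)^{-1}c_0N^{1/\theta}h_a(x,r).$$
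Let $Y$ be given by Lemma 2 with $\rho=r'$. Then
$$\sum_{y\in Y}h_a(y,r')\ge c_1c_0N^{1/\theta}h_a(x,r),\qquad c_1=c_1(\mathcal A,D,\lambda).$$

Fix $N$ to be the least integer with $N>1/a$ and $c_1c_0N^{1/\theta}\ge2$. Since $c_0\le1$, we have $N\le C_1c_0^{-\theta}$ with $C_1=C_1(\mathcal A,D,\lambda)$. Put
$$\varepsilon=c_0^\theta/C_1\le1/N,\qquad b=a-\varepsilon>0.$$
Since $(r'/r)^\varepsilon\ge2^{-N\varepsilon}\ge1/2$, we obtain
$$\sum_{y\in Y}h_b(y,r')\ge h_b(x,r),\qquad 2^{-N}r\le r'\le r/2.\tag{3.1}$$

**Step 2: iteration.** Fix $\rho>0$ and put $W(x,r)=B(x,2r)\cap\big(E\cap B(x,2r)\big)_\rho$. We claim that
$$\mu(W(x,r))\ge(2^{-N}\rho)^b\,h_b(x,r)\qquad(x\in E,\ 2^{-N}\rho<r<r_E).\tag{3.2}$$
We prove this for $r\le2^n\rho$ by induction on $n\ge0$.

If $r\le\rho$, then $B(x,\lambda r)\subset W(x,r)$. Since $2^{-N}\rho<r$, (3.2) follows.

If $\rho<r\le2^{n+1}\rho$, take $r'$ and $Y$ from Step 1. Then $2^{-N}\rho<r'\le2^n\rho$, and the sets $W(y,r')$, $y\in Y$, are disjoint subsets of $W(x,r)$. The induction hypothesis and (3.1) give
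$$\mu(W(x,r))\ge(2^{-N}\rho)^b\sum_{y\in Y}h_b(y,r')\ge(2^{-N}\rho)^bh_b(x,r).$$

**Step 3: adjusting the radius.** Fix $0<\eta\le1/2$ with $1+2\eta\le\lambda/\lambda'$. Given $x\in E$ and $0<R<r_E$, put $r=(\lambda'/\lambda)R$. By $\mathrm T(a,\lambda)$, the set $Y\subset E(x,r)$ given by Lemma 2 at scale $\eta r$ satisfies
$$\sum_{y\in Y}\mu(B(y,\lambda\eta r))\ge c\,\mu(B(x,\lambda'R)).$$
The balls $B(y,2\eta r)$ are disjoint and lie in $B(x,R)$. So the sets $W(y,\eta r)$ are disjoint subsets of $E(x,R)_\rho$. For $\rho\le\eta r$, summing (3.2) yields
$$\mu(E(x,R)_\rho)\ge c(\rho/R)^b\mu(B(x,\lambda'R)).$$
For $\eta r<\rho\le R$, the same bound with a smaller constant follows by monotonicity in $\rho$. $\square$

## 4. From thickness to capacity

**Proposition 5.** *Suppose that $E$ satisfies (R) and $\mathrm T(b,\lambda)$. Then $E$ satisfies $\mathrm{CD}(\mathcal A,\lambda')$ for every $0<\lambda'<\lambda$ and every energy $\mathcal A$ with $\beta p>b$.*

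*Proof.* Put $a=\beta p$ and fix $b<b_1<a$. For $y\in E$, $0<r<r_E$ and $0<\kappa\le1/2$, let $Y(y,r)\subset E(y,r)$ be given by Lemma 2 at scale $\kappa r$. By $\mathrm T(b,\lambda)$,
$$\sum_{w\in Y(y,r)}\mu(B(w,\lambda\kappa r))\ge c\kappa^b\mu(B(y,\lambda r)),\tag{4.1}$$
with $c$ independent of $\kappa$. Fix $\kappa$ so small that $c\kappa^b\ge\kappa^{b_1}$ and $(1-\kappa)^{-1}\le\lambda/\lambda'$.

**Step 1: a weighted tree.** Let $x\in E$ and $0<R<r_E$. Put
$$r_n=\kappa^n(\lambda'/\lambda)R,\qquad m=\mu(B(x,\lambda'R)).$$
Let $V_0=\{x\}$. The children of $v\in V_n$ are the points of $Y(v,r_n)$, and together they form $V_{n+1}$. Vertices in different generations are regarded as distinct. Since $\sum_nr_n\le R$, all vertices lie in $E\cap B(x,R)$.

By induction, the balls $B(v,2r_n)$, $v\in V_n$, are disjoint. Hence so are the balls $B_v=B(v,\lambda r_n)$, $v\in V_n$.

Give the root weight $\nu(x)=1$. Divide each weight $\nu(v)$ among the children $w$ of $v$ in proportion to $\mu(B_w)$. By (4.1) and induction,
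$$\sum_{v\in V_n}\nu(v)=1,\qquad \nu(v)\le\kappa^{-nb_1}\mu(B_v)/m\quad(v\in V_n).\tag{4.2}$$

**Step 2: choosing points.** Let $u$ be admissible for $(E(x,R),B(x,2R))$, and let $g$ be a $\beta$-gradient of $u$ with $\|g\|_{\mathcal A}<\infty$. We must bound $\Theta=R^a\|g\|_{\mathcal A}^p/m$ from below.

Put $t_n=3KR\kappa^{n-1}$ and $H_n=\sup\{2^{-k\beta}g_k:2^{-k}\le2t_n\}$. Then $H_{n+1}\le H_n$. Outside the exceptional null set,
$$|u(y)-u(z)|\le H_n(y)+H_n(z)\qquad\text{if }d(y,z)\le t_n.\tag{4.3}$$
Every energy dominates $\sup_k\|g_k\|_p$, so
$$\int_XH_n^p\,d\mu\le\sum_{2^{-k}\le2t_n}2^{-ka}\|g_k\|_p^p\le C\kappa^{na}m\Theta.\tag{4.4}$$

For $v\in V_n$, choose a nonexceptional point $z_v\in B_v$ at which $H_n^p$ is at most its average over $B_v$. Put $e_v=H_n(z_v)$. By disjointness, (4.2) and (4.4),
$$\sum_{v\in V_n}\nu(v)e_v^p\le\frac{\kappa^{-nb_1}}m\int_XH_n^p\,d\mu\le C\kappa^{n(a-b_1)}\Theta.\tag{4.5}$$

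By (R), the set $B(x,2KR)\setminus B(x,2R)$ has measure at least $\delta m$. It therefore contains a nonexceptional point $z_*$ such that $e_*=H_0(z_*)$ satisfies $e_*^p\le C\Theta$. Note that $u(z_*)=0$.

**Step 3: chaining.** For the root we have $d(z_*,z_x)\le t_0$. If $w$ is a child of $v\in V_i$, then $d(z_v,z_w)\le3r_i\le t_{i+1}$. So (4.3) gives $|u(z_v)-u(z_w)|\le e_v+e_w$.

Let $s=\min\{1,p\}$. If $v_0,\dots,v_n=v$ is the branch leading to $v\in V_n$, then
$$|u(z_v)|^s\le e_*^s+2\sum_{i=0}^ne_{v_i}^s.$$
Average with the weights $\nu(v)$. Jensen's inequality and (4.5) give
$$\sum_{v\in V_n}\nu(v)|u(z_v)|^s\le e_*^s+2\sum_{i=0}^n\Big(\sum_{w\in V_i}\nu(w)e_w^p\Big)^{s/p}\le C\Theta^{s/p},$$
with $C$ independent of $n$.

Now $u(v)\ge1$, $d(z_v,v)<r_n$, and $u$ is uniformly continuous. So the left side has lower limit at least $1$ as $n\to\infty$. Hence $\Theta\ge c$. $\square$

## 5. Proofs of Theorems A, B and C

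**Proof of Theorem B.** Choose $\lambda'<\lambda''<\lambda$. Lemma 3 gives (R), and Proposition 4 gives $\mathrm T(\beta p-\varepsilon,\lambda'')$. Apply Proposition 5 to $\mathcal A'$. $\square$

**Proof of Theorem A.** Since $\mu$ is doubling, $E$ is geometrically doubling with $D=D(c_\mu)$. Also, the conditions $\mathrm{CD}(\mathcal A,\lambda)$ and $\mathrm T(b,\lambda)$ do not depend on $\lambda$. We need two further equivalences.

First, $\mathrm T(b,1)$ is equivalent to (1.1). This follows from doubling and the inclusions, valid for $\rho\le R$,
$$E(x,R/8)_{\rho/8}\subset E_\rho\cap B(x,R),\qquad E_{\rho/4}\cap B(x,R/2)\subset E(x,R)_\rho.$$

Second, (R) is equivalent to uniform perfectness along $E$. Clearly (R) implies the latter. Conversely, assume uniform perfectness, and let $x\in E$ and $0<\rho<2r_E$. There is $y\in X$ with
$$\tfrac32\rho\le d(x,y)\le K'\rho,\qquad K'=\max\{\tfrac32K,6\}.$$
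Indeed, if $\frac32\rho<2r_E$, use uniform perfectness at radius $\frac32\rho$. Otherwise take $y\in E$ with $d(x,y)>3r_E$. Now $B(y,\rho/2)\subset B(x,(K'+1)\rho)\setminus B(x,\rho)$, and doubling gives (R).

Part 2 and the necessity in part 1 now follow from Lemma 3, Proposition 4 and Theorem B. The sufficiency in part 1 is Proposition 5. $\square$

*Remark.* The proof of Proposition 5 uses $g$ only on $B(x,2KR)$, and it uses only the uniform continuity of $u$ there. In a complete connected doubling space, closed balls are compact and (R) holds for every $K>1$. In such spaces Theorem A therefore also holds for the smaller capacities of [LMV]. For these, $u$ is merely continuous and the gradient is taken on $\Lambda B$, with $\Lambda>2$.

**Proof of Theorem C.** *Sufficiency* is known. Let $\mathcal H^b_\rho(F)$ be the infimum of $\sum_ir_i^{-b}\mu(B(x_i,r_i))$ over covers of $F$ by balls with radii $r_i\le\rho$. Let $\overline{\operatorname{codim}}_AE<b<\beta p$, and let $B=B(x,r)$ with $x\in E$ and $r<r_E$. Then
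$$r^{-b}\mu(B)\le C\mathcal H^b_r(E(x,r))\le C\mathcal H^b_{20r}(E(x,r))\le Cr^{\beta p-b}\operatorname{cap}_{\beta,p,q}(E(x,r),2B,4B).$$
The first inequality is [Leh, Lemma 5.1], valid for closed sets in complete doubling spaces. The second follows from doubling. The third is [DLV, Lemma 4.6], valid in connected doubling spaces for all $1\le p,q<\infty$; it is restated in [IMV, Section 3].

*Necessity.* Let $F=E(x,r)$ and $t_j=2^{-j-1}r$. Put $U_j=F_{t_j}$, and define $u_j$ and $S$ as in Lemma 1. We claim that $u=\sum_{j=1}^Nu_j$ satisfies
$$\int_{\Lambda B}(Gu)^p\,d\mu\le CNS,\tag{5.1}$$
with $C$ independent of $N$.

Partition $\Lambda B$ into $A_0=\Lambda B\setminus U_1$, the sets $A_i=U_i\setminus U_{i+1}$ for $1\le i<N$, and $A_N=U_N$. Then $\mu(A_i)\le CSt_i^{\beta p}$ for all $i$. For $i=0$ this uses doubling and $B(x,r/4)\subset U_1$.

We have $|u_j(z)-u_j(y)|\le\min\{1,d(z,y)/t_j\}$. Summing over dyadic annuli around $z$ gives $Gu_j(z)\le Ct_j^{-\beta}$.

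If $z\in A_i$ and $i+2\le j\le N$, then $u_j(z)=0$ and $d(z,U_j)\ge t_i/4$. The same summation then gives
$$Gu_j(z)\le Ct_i^{-\beta}(M\mathbf 1_{U_j}(z))^{1/q},$$
where $M$ is the Hardy–Littlewood maximal operator. Since $G$ is subadditive,
$$Gu\le Ct_i^{-\beta}\Big(1+\sum_{j=i+2}^N(M\mathbf 1_{U_j})^{1/q}\Big)\quad\text{on }A_i.$$
Let $s=\max\{p,2q\}$. Hölder's inequality and the boundedness of $M$ on $L^{s/q}$ give
$$\|(M\mathbf 1_{U_j})^{1/q}\|_{L^p(A_i)}\le C\mu(A_i)^{1/p-1/s}\mu(U_j)^{1/s}\le CS^{1/p}\,t_i^\beta\,2^{-(j-i)\beta p/s}.$$
Hence $\int_{A_i}(Gu)^p\,d\mu\le CS$ for each $i$, which proves (5.1).

Testing with $u/N$ gives (2.2) for the fractional capacity, with $\tau=p$ and $t=r/2$. This estimate and the density condition are all that Steps 1 and 2 of Proposition 4 require when $\lambda=1$. So (3.2) holds for some $b<\beta p$. Since $W(x,R/2)\subset E(x,R)_\rho$, doubling gives $\mathrm T(b,1)$, and hence (1.1). $\square$

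## 6. Proof of Theorem D

### Parts 1 and 2

Let $X=[0,1]$, $E=\{0,1\}$ and $0\le\varepsilon\le\beta p/2$. Put
$$b=\beta p-\varepsilon,\qquad d\mu(s)=d(s,E)^{b-1}\,ds.$$
All constants below depend only on $\mathcal A$. For $r\le1$, the measure $\mu(B(s,r))$ is comparable to $r(d(s,E)+r)^{b-1}$, so $c_\mu\le C$.

If $\beta'p'<b$, letting $\rho\to0$ in (2.3) gives $\operatorname{cap}_{\mathcal A'}(\{0\},B(0,2r))=0$. Thus $\mathrm{CD}(\mathcal A')$ fails.

By symmetry, it suffices to verify $\mathrm{CD}(\mathcal A)$ at $0$. Let $r<1/8$, and let $u$ be admissible with gradient $g$. Choose $k_0$ with $2r\le2^{-k_0}<4r$, and put
$$I_k=[\tfrac54 2^{-k},\tfrac32 2^{-k}],\qquad \alpha_k=\|g_{k-1}+g_k\|_{L^p(I_k)}\qquad(k\ge k_0).$$
The intervals are disjoint, so $\|(\alpha_k)\|_{\ell^\tau}\le C\|g\|_{\mathcal A}$ for both kinds of energy. Since $\mu(I_k)\ge c2^{-kb}$, there are nonexceptional points $z_k\in I_k$ with $(g_{k-1}+g_k)(z_k)\le C2^{kb/p}\alpha_k$.

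We have $u(z_{k_0})=0$ and $u(z_k)\to u(0)\ge1$. Also $2^{-k-1}\le|z_k-z_{k+1}|<2^{-k}$. Hence
$$1\le\sum_{k\ge k_0}2^{-k\beta}\big(g_k(z_k)+g_k(z_{k+1})\big)\le C\sum_{k\ge k_0}2^{-k\varepsilon/p}\alpha_k.$$
If $\tau>1$ and $\varepsilon>0$, Hölder's inequality gives $\|g\|^p_{\mathcal A}\ge c\,\varepsilon^{1/\theta}r^{-\varepsilon}$. If $\tau\le1$ and $\varepsilon=0$, the inclusion $\ell^\tau\subset\ell^1$ gives $\|g\|_{\mathcal A}^p\ge c$. Since $r^{-\beta p}\mu(B(0,r))=r^{-\varepsilon}/b$, both parts follow. $\square$

In the last two examples, $\operatorname{cap}$ is the $\mathsf F^1_{2,\infty}$-capacity and $g$ is a single Hajłasz gradient.

### Part 3

For $n\ge1$ put
$$\rho_n=2^{-n},\qquad x_n=10n,\qquad y_n=x_n+1,\qquad z_n=y_n+\rho_n.$$
Let $E\subset\mathbb R$ consist of all the points $x_n,y_n,z_n$. Let $w=\rho_n$ on $(x_n-1,z_n)$ and $w=1$ elsewhere. Let $\mu$ be $w\,ds$ plus a unit atom at each point $x_n-1$.

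For $r=1+\rho_n/2$ we have $E(x_n,r)=\{x_n,y_n\}$ and $\mu(B(x_n,r))\ge1$. By (2.3) with $\rho=\rho_n$, the corresponding $\mathcal A'$-capacity is at most $C\rho_n^{2-\beta'p'}$. So $\mathrm{CD}(\mathcal A')$ fails whenever $\beta'p'<2$.

We now verify $\mathrm{CD}(\mathsf F^1_{2,\infty})$. Let $x\in E$ and $r>0$. The atoms are at distance at least $1$ from $E$, so $\mu(B(x,r))\le Cr$. For $e\in E(x,r)$ put
$$s_k=3\cdot2^{-k}r,\qquad J_k=(e+s_k,e+2s_k],\qquad \Sigma(e)=\sum_{k\ge0}\frac{s_k^2}{\mu(J_k)}.$$
An admissible $u$ vanishes on $J_0$. Choose nonexceptional points $\xi_k\in J_k$ at which $g^2$ is at most its average over $J_k$. Telescoping and the Cauchy–Schwarz inequality give
$$1\le6\sum_ks_kg(\xi_k)\le6\|g\|_2\,\Sigma(e)^{1/2}.$$
Thus $\operatorname{cap}(E(x,r),B(x,2r))\ge1/(36\Sigma(e))$. There are three cases.

- Some $z_n$ lies in $E(x,r)$. For $e=z_n$ we have $\mu(J_k)\ge cs_k$, so $\Sigma(e)\le Cr$.
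- No $z_m$ lies in $E(x,r)$, and $r\le1$. Then $x\in\{x_n,y_n\}$ for some $n$, and $\mu(B(x,r))=2\rho_nr$. For $e=x$ we have $\mu(J_k)\ge\rho_ns_k$, so $\Sigma(e)\le6r/\rho_n$.
- Otherwise $x=x_n$ and $1<r<1+\rho_n$. Take $e=y_n$. Then $\mu(J_k)\ge cs_k$ when $s_k\ge\rho_n$, and $\mu(J_k)\ge\rho_ns_k$ when $s_k<\rho_n$. So $\Sigma(e)\le C$.

In each case the capacity is at least $cr^{-2}\mu(B(x,r))$. $\square$

### Part 4

Take the rooted tree in which each vertex of level $k\ge0$ has $k+2$ children. Level $k$ then has $P_k=(k+1)!$ vertices. Give the edges between levels $k-1$ and $k$ length $2^{-k}$. Let $X$ be the completion of the vertex set, and let $E$ be the set of ends. Then $X$ is compact and $r_E=1/4$. Let $\mu$ give mass $(k+1)^24^{-k}/P_k$ to each vertex of level $k$.

Vertices of level $k$ are at distance $2^{-k}$ from $E$, so $\mu(E_{2^{-k}})\le C(k+1)^24^{-k}$. By (2.3), $\operatorname{cap}_{\mathcal A'}(E(x,r),B(x,2r))=0$ whenever $\beta'p'<2$.

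Now let $x\in E$ and $r<1/4$. Choose $k\ge4$ with $2^{1-k}<r\le2^{2-k}$, and let $v_j$ be the vertex of level $j$ on the ray to $x$. An admissible $u$ vanishes at $v_{k-3}$ and is at least $1$ on all ends below $v_k$.

For $j\ge k$, let $A_j$ be the set of vertices of level $j$ in the subtree rooted at $v_k$. Then $\mu(A_j)=(j+1)^24^{-j}/P_k$. Telescope from $v_{k-3}$ to $v_k$, and then along a uniformly random descending ray. Averaging and applying the Cauchy–Schwarz inequality gives
$$1\le C2^{-k}g(v_{k-3})+C\sum_{j\ge k}\frac{2^{-j}}{\mu(A_j)}\int_{A_j}g\,d\mu\le C\|g\|_2\,(P_k/k)^{1/2}.$$
So the capacity is at least $ck/P_k$.

The ball $B(x,r/8)$ lies in the closed subtree rooted at $v_{k+1}$. Hence
$$r^{-2}\mu(B(x,r/8))\le Ck^2/P_{k+1}\le Ck/P_k.$$
This proves $\mathrm{CD}(\mathsf F^1_{2,\infty},1/8)$. $\square$
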